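# A short proof of localization for random quasi-one-dimensional Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boumaza and Zalczer proved dynamical localization for random Dirac operators on $N$ lines, under contraction and irreducibility hypotheses on the Furstenberg group. We give one short proof of both of their criteria and strengthen the conclusion to exponential dynamical localization in expectation. The proof uses no multiscale analysis, Wegner estimate, Green function or eigenfunction expansion. Its main step is a determinant inequality that bounds every solution at the middle of an interval by its values at the two ends. The same argument shows that positivity of the $N$-th Lyapunov exponent alone implies Anderson localization.

## 1. Introduction

### 1.1 Setting

Consider
$$D=J\frac{d}{dx}+V(x),\qquad J=\begin{pmatrix}0&-I_N\\ I_N&0\end{pmatrix},$$
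on $L^2(\mathbb R;\mathbb C^{2N})$, with domain $H^1$. The random potential $V$ is Hermitian, satisfies $\|V(x)\|\le M$ for a constant $M$, and has i.i.d. restrictions to the cells $[k\ell,(k+1)\ell)$, $k\in\mathbb Z$. No regularity of its law is assumed. Rescaling space and energy, we take $\ell=1$. Let $\chi_k$ be the indicator of $[k,k+1)$.

The equation $D\psi=z\psi$ reads $\psi'=J(V-z)\psi$. Its transfer matrices $T_x^y(z):\psi(x)\mapsto\psi(y)$ are entire in $z$ and satisfy
$$\|T_x^y(z)\|\le e^{(M+|z|)|x-y|},\qquad T_x^y(E)^*J\,T_x^y(E)=J\quad(E\in\mathbb R).\tag{1}$$

Write $s_1\ge s_2\ge\cdots$ for singular values, so that $\|\Lambda^pg\|=s_1(g)\cdots s_p(g)$. The Lyapunov exponents $\gamma_p(E)$ are defined by
$$\Gamma_p(E)=\gamma_1(E)+\dots+\gamma_p(E)=\lim_{n\to\infty}\tfrac1n\,\mathbb E\log\|\Lambda^pT_0^n(E)\|,$$
with $\|\Lambda^0g\|=1$ and $\Gamma_0=0$.

The *Furstenberg group* $G(E)$ is the closed group generated by the support of the law of $T_0^1(E)$. A set of invertible linear maps is *contracting* if it contains a sequence $g_k$ such that $g_k/\|g_k\|$ tends to a map of rank one. It is *$p$-contracting* if its image under $\Lambda^p$ is contracting. A group *acts strongly irreducibly* on a space $L$ if it preserves $L$ but preserves no finite union of nonzero proper subspaces of $L$.

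### 1.2 The theorem of Boumaza and Zalczer

Let $I$ be a compact interval. The main results of [BZ], Theorems 1.9 and 1.10, state that
$$\mathbb E\sup_{t\in\mathbb R}\big\|(1+x^2)^{q/2}e^{-itD}1_{I_0}(D)\psi\big\|^2<\infty\tag{2}$$
for all $q\ge0$, all compact intervals $I_0\subset I$ and all compactly supported $\psi\in L^2$, provided that one of the following holds.

- **(BZ1)** For all $E$ in a neighbourhood of $I$ and all $p\le N$, the group $G(E)$ is $p$-contracting and acts strongly irreducibly on the span $L_p$ of the wedges of bases of $J$-isotropic $p$-planes.
- **(BZ2)** $N$ is even. For all $E$ in a neighbourhood of $I$, the group $G(E)$ lies in
$$\mathrm{SpO}_N=\{g\in GL_{2N}(\mathbb R):g^TJg=J,\ g^TSg=S\},\qquad S=\operatorname{diag}(1,-1,\dots,1,-1).$$
For all even $p\le N$ it is $p$-contracting and acts strongly irreducibly on the analogous space $L_p^S$ for the pair of forms $J,S$.

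Explicitly, $L_N^S$ is the span of the $\mathrm{SpO}_N$-orbit of
$$(e_1+e_2)\wedge\dots\wedge(e_{N-1}+e_N)\wedge(e_{N+1}-e_{N+2})\wedge\dots\wedge(e_{2N-1}-e_{2N}).\tag{3}$$

As in [BZ] (condition $\mathbf L_1^{(N)}$ there), these spaces are understood to be invariant under $G(E)$. Thus in (BZ1) isotropy refers to the form that $G(E)$ preserves: $u^TJv$ for real potentials and $u^*Jv$ for complex ones. We cover both. The definition of localization in [BZ] also asks that $I$ meet the spectrum, which only excludes vacuous statements.

### 1.3 Results

Let $\mathbb F=\mathbb R$ or $\mathbb C$. Call a subspace $L\subset\Lambda^N\mathbb F^{2N}$ *admissible* if

- it contains some $f_1\wedge\dots\wedge f_N\ne0$ with $f_i^*Jf_j=0$ for all $i,j$, and
- it is invariant under $\Lambda^Ne^{\theta J}$ for all $\theta\in\mathbb R$.

The matrices $e^{\theta J}$ are real orthogonal and commute with $J$ and $S$, so they preserve all the forms above. The space $L_N$ contains $e_1\wedge\dots\wedge e_N$, and $L_N^S$ contains (3). Hence both are admissible, over either field and with either convention for isotropy.

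For a compact set $K\subset\mathbb R$ put
$$Q_K(j,k)=\sup_{|f|\le1}\|\chi_jf(D)1_K(D)\chi_k\|\le1,$$
where $f$ ranges over Borel functions. A fixed countable family of continuous functions gives the same supremum, so $Q_K$ is measurable. We say that $D$ is *localized on $K$* if there are $C,c,\kappa>0$ such that:

1. $\mathbb E\,Q_K(j,k)\le Ce^{-c|j-k|}$ for all $j,k\in\mathbb Z$.
2. $\mathbb E\sup_t\|e^{\kappa|x|}e^{-itD}1_{I_0}(D)\psi\|^2<\infty$ for all Borel sets $I_0\subset K$ and all compactly supported $\psi\in L^2$.
3. Almost surely $\operatorname{Ran}1_K(D)$ is spanned by eigenfunctions, and every eigenfunction with eigenvalue in $K$ decays exponentially.

**Theorem A.** *Let $I$ be a compact interval and let $L\subset\Lambda^N\mathbb F^{2N}$ be admissible. Suppose that for every $E\in I$ the group $G(E)$ lies in $GL_{2N}(\mathbb F)$, is $N$-contracting, and acts strongly irreducibly on $L$. Then $D$ is localized on $I$.*

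Property 2 implies (2), so Theorem A contains both criteria of [BZ]. It uses their hypotheses only for $p=N$ and only on $I$. The proof also gives the following statement, which I have not found in the literature.

**Theorem B.** *With no hypothesis on $G(E)$, almost surely $D$ has pure point spectrum in $\{E:\gamma_N(E)>0\}$, with exponentially decaying eigenfunctions.*

### 1.4 Earlier proofs, and what is new

The proof in [BZ] follows the route of [CKM, KLS, DSS, Bo, Z]. It establishes Hölder continuity of $\Gamma_N$, a Thouless formula, Hölder continuity of the integrated density of states, a Wegner estimate and an initial-scale Green function estimate. It then applies the bootstrap multiscale analysis of [GeK]. The case (BZ2) needs separate arguments.

For the scalar discrete Anderson model, proofs without multiscale analysis were given in [B+, JZ, GoK], and exponential decay in expectation was obtained in [GZ].

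For several channels and singular disorder, the simplest proof I know is that of Macera and Sodin [MS]. It treats real block Jacobi matrices whose Furstenberg group is Zariski dense in the symplectic group. It starts from large deviations for each singular value on each Lagrangian subspace and derives a Wegner-type estimate from them. It then expresses the Green function through blocks of transfer matrices and iterates the resolvent identity. It yields a sharp almost sure decay rate, which we do not pursue.

The present proof removes all four of these steps. Its new ingredients are the following.

- Lemma 4 bounds all solutions on an interval at once, using only *norms* of exterior powers. No boundary condition is imposed, so there is no Green function to control and no Wegner estimate to prove.
- Lemma 7 turns this bound directly into a bound on spectral projections of the whole-line operator.
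- Lemma 1 treats the real, complex and $\mathrm{SpO}_N$ cases by a single $2\times2$ computation.

Three ideas are borrowed. The block argument of Lemma 3 is standard; compare [B+]. Lemma 6 is the endpoint argument of [MS], with Jensen's formula replacing the degree of a polynomial. Splitting the energies between two boxes at the end is as in [GeK].

### 1.5 What is quoted

Besides textbook analysis and the Azuma–Hoeffding inequality, Theorem A uses two classical facts about a single random matrix product. The earlier proofs rely on them too.

Let $S_n$ be a product of $n$ i.i.d. elements of $GL_d(\mathbb F)$ with compactly supported law. Let $G$ be the closed group generated by the support, and let $\lambda_j=\lim\frac1n\mathbb E\log s_j(S_n)$.

- **(F)** If $G$ is irreducible, then $\frac1n\mathbb E\log|S_nw|\to\lambda_1$ uniformly in unit vectors $w$. (Furstenberg; see [BQ, Theorem 4.28].)
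- **(GR)** If $d\ge2$ and $G$ is strongly irreducible and contracting, then $\lambda_1>\lambda_2$. (Guivarc'h and Raugi [GR]; see [BL, Theorem A.III.6.1], and [BQ, Chapter 10] for both fields.)

These facts are usually stated for the semigroup generated by the support. The two formulations are equivalent by an argument of Goldsheid and Margulis [GM], recalled in the appendix.

## 2. Growth of norms

Let $H_\pm=\ker(J\mp i)\subset\mathbb C^{2N}$. These are orthogonal subspaces of dimension $N$. Let $\Pi_\pm$ be the orthogonal projections onto them.

Suppose that $g^*Jg=J$. Then $J(g^*g)J^{-1}=(g^*g)^{-1}$. So the Hermitian matrix $X=\log(g^*g)$ anticommutes with $J$, and maps $H_\pm$ into $H_\mp$. The singular value decomposition of $X:H_+\to H_-$ gives orthonormal bases $(u_j^\pm)$ of $H_\pm$ and numbers $t_1\ge\dots\ge t_N\ge0$ with $Xu_j^\pm=2t_ju_j^\mp$. Therefore
$$g^*g\,u_j^\pm=\cosh(2t_j)\,u_j^\pm+\sinh(2t_j)\,u_j^\mp.\tag{4}$$
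The singular values of $g$ are thus $e^{\pm t_j}$. In particular $s_N(g)\ge1\ge s_{N+1}(g)$ and $|\det g|=1$, and $g^{-1}$ has the same singular values as $g$.

**Lemma 1.** *Let $L$ be admissible. Let $g\in GL_{2N}(\mathbb F)$ satisfy $g^*Jg=J$ and preserve $L$, and put $\hat g=\Lambda^Ng|_L$. Then $\dim L\ge2$ and*
$$s_1(\hat g)\ge2^{-N/2}\|\Lambda^Ng\|,\qquad s_2(\hat g)\ge2^{-N/2}s_N(g)^{-2}\|\Lambda^Ng\|.$$

*Proof.* Complexification does not change singular values, so assume $\mathbb F=\mathbb C$. Put $w_\pm=u_1^\pm\wedge\dots\wedge u_N^\pm$. We first show that $w_\pm\in L$.

Take $f=f_1\wedge\dots\wedge f_N\in L$ as in the definition of admissibility. On the span of the $f_j$ we have
$$0=v^*Jv=i\big(|\Pi_+v|^2-|\Pi_-v|^2\big).$$
So both projections are injective on this span, and $(\Lambda^N\Pi_\pm)f$ is a nonzero multiple of $w_\pm$. Since $e^{\theta J}=e^{i\theta}\Pi_++e^{-i\theta}\Pi_-$, the vector $(\Lambda^N\Pi_\pm)f$ is the coefficient of $e^{\pm iN\theta}$ in the $L$-valued trigonometric polynomial $(\Lambda^Ne^{\theta J})f$. Hence $w_\pm\in L$.

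The pair $w_+,w_-$ is orthonormal. By (4), the Gram matrix of $\hat gw_+,\hat gw_-$ is
$$\begin{pmatrix}\alpha&\beta\\ \beta&\alpha\end{pmatrix},\qquad\alpha=\prod_{j=1}^N\cosh2t_j,\quad\beta=\prod_{j=1}^N\sinh2t_j.$$
Since $\|\Lambda^Ng\|=e^{t_1+\dots+t_N}$, the min–max principle gives
$$s_1(\hat g)^2\ge\alpha+\beta\ge2^{-N}\|\Lambda^Ng\|^2,$$
$$s_2(\hat g)^2\ge\alpha-\beta\ge e^{-2t_N}\prod_{j<N}\cosh2t_j\ge2^{-N}e^{-4t_N}\|\Lambda^Ng\|^2.\qquad\square$$

**Corollary 2.** *Under the hypotheses of Theorem A, let $E\in I$. Then the top exponent of $\Lambda^NT_0^n(E)|_L$ is $\Gamma_N(E)$, and $\gamma_N(E)>0$.*

*Proof.* By Lemma 1, the exponents on $L$ satisfy $\lambda_1=\Gamma_N$ and $\lambda_2\ge\Gamma_N-2\gamma_N$. Also by Lemma 1, a rank-one limit of maps $\Lambda^Ng_k/\|\Lambda^Ng_k\|$ with $g_k\in G(E)$ does not vanish on $L$. So the action on $L$ is contracting. Now (GR) gives $\lambda_1>\lambda_2$, whence $\gamma_N>0$. $\square$

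**Lemma 3.** *Under the hypotheses of Theorem A, fix $E_0\in I$ and $\delta>0$, and write $\Gamma_p=\Gamma_p(E_0)$. There are $C,c>0$ and a neighbourhood $\mathcal O$ of $E_0$ in $I$ such that, for each $E\in\mathcal O$ and $n\ge1$, with probability at least $1-Ce^{-cn}$,*
$$\log\|\Lambda^pT_0^n(E)\|\le n(\Gamma_p+\delta)\quad(p=N-1,N),\qquad\log\|\Lambda^NT_0^n(E)\|\ge n(\Gamma_N-\delta).$$

*Proof.* By the definition of $\Gamma_p$, Corollary 2 and (F), there is $m$ such that at $E=E_0$
$$\mathbb E\log\|\Lambda^pT_0^m(E)\|\le m(\Gamma_p+\delta/4),\qquad\mathbb E\log|\Lambda^NT_0^m(E)w|\ge m(\Gamma_N-\delta/4)$$
for $p=N-1,N$ and all unit vectors $w\in L$. By (1) and Cauchy's estimate, $T_0^m(E)$ is Lipschitz in $E\in I$ and has bounded inverse, uniformly in the potential. So the same inequalities, with $\delta/2$ in place of $\delta/4$, hold in a neighbourhood $\mathcal O$ of $E_0$.

Fix $E\in\mathcal O$ and consider the i.i.d. matrices $g_i=T_{(i-1)m}^{im}(E)$. Take a unit vector $w_0\in L$, and let $w_i\in L$ be the normalization of $(\Lambda^Ng_i)w_{i-1}$. Then
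$$\log\|\Lambda^pT_0^{km}(E)\|\le\sum_{i=1}^k\log\|\Lambda^pg_i\|,\qquad\log\|\Lambda^NT_0^{km}(E)\|\ge\sum_{i=1}^k\log|(\Lambda^Ng_i)w_{i-1}|.$$
The summands are uniformly bounded. Given $g_1,\dots,g_{i-1}$, the $i$-th summand has mean at most $m(\Gamma_p+\delta/2)$ in the first sum and at least $m(\Gamma_N-\delta/2)$ in the second.

The Azuma–Hoeffding inequality gives the claim for $n=km$, with $3\delta/4$ in place of $\delta$. Adding fewer than $m$ cells changes the logarithms by a bounded amount. This gives the claim for all large $n$, and increasing $C$ covers the rest. $\square$

## 3. A three-point inequality

For $k\in\mathbb Z$ and $n\ge1$ define the entire matrix function
$$A_{k,n}(z)=\sum_\pm T_k^{k\pm n}(\bar z)^*\,T_k^{k\pm n}(z).$$
For real $E$ it is positive definite. Let $a_{k,n}(E)$ be its least eigenvalue. This is the best constant such that every solution of $D\psi=E\psi$ satisfies
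$$a_{k,n}(E)\,|\psi(k)|^2\le|\psi(k-n)|^2+|\psi(k+n)|^2.\tag{5}$$
The function $a_{k,n}$ is continuous and depends only on the potential in $[k-n,k+n]$. Its law does not depend on $k$.

**Lemma 4.** *Let $E\in\mathbb R$, $T_\pm=T_0^{\pm n}(E)$ and $T=T_{-n}^n(E)$. Then*
$$a_{0,n}(E)^{1/2}\ge\frac{2^{-N}\,\|\Lambda^NT\|}{\max_\pm\|\Lambda^NT_\pm\|\,\|\Lambda^{N-1}T_\mp\|}.$$

*Proof.* Define $B:\mathbb C^{2N}\to\mathbb C^{4N}$ by $Bv=(T_+v,T_-v)$, so that $a_{0,n}(E)^{1/2}=s_{2N}(B)$. Since $T_+=TT_-$, we have $B^*B=T_-^*(1+T^*T)T_-$. As $|\det T_-|=1$,
$$\prod_{j=1}^{2N}s_j(B)=\det(1+T^*T)^{1/2}\ge\|\Lambda^NT\|.$$

On the other hand, $B$ is the map $v\mapsto(v,v)$ followed by $T_+\oplus T_-$, so $s_j(B)\le\sqrt2\,s_j(T_+\oplus T_-)$. Because $s_N(T_\pm)\ge1\ge s_{N+1}(T_\pm)$, the $2N$ largest singular values of $T_+\oplus T_-$ consist of the $N$ largest of each summand. Omitting the smallest of these gives
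$$\prod_{j=1}^{2N-1}s_j(B)\le2^N\max_\pm\|\Lambda^NT_\pm\|\,\|\Lambda^{N-1}T_\mp\|.$$
Divide the first estimate by the second. $\square$

**Corollary 5.** *Under the hypotheses of Theorem A, there are $C,c>0$ such that, for every $E\in I$,*
$$\mathbb P\big(a_{0,n}(E)<2e^{cn}\big)\le Ce^{-cn}\qquad\text{for all }n\ge1.\tag{6}$$

*Proof.* Fix $E_0\in I$, put $\gamma=\gamma_N(E_0)>0$, and take $\delta=\gamma/8$. By stationarity, Lemma 3 applies to $T_0^n$, $T_{-n}^0$ and $T_{-n}^n$. The matrix $T_-=(T_{-n}^0)^{-1}$ has the same singular values as $T_{-n}^0$. So for each $E\in\mathcal O$, outside an event of probability at most $3Ce^{-cn}$, Lemma 4 gives
$$a_{0,n}(E)^{1/2}\ge2^{-N}e^{2n(\Gamma_N-\delta)-n(\Gamma_N+\Gamma_{N-1}+2\delta)}=2^{-N}e^{\gamma n/2}.$$
Cover $I$ by finitely many such neighbourhoods, then decrease $c$ and increase $C$. $\square$

## 4. Localization

Theorem A follows from Corollary 5 and the next proposition, applied with $K=I$. General compact sets are needed only for Theorem B.

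**Proposition.** *If (6) holds, with the same constants, for all $E$ in a nonempty compact set $K\subset\mathbb R$, then $D$ is localized on $K$.*

In this section $I=[E_-,E_+]$ is the convex hull of $K$. For a given $n$, write $\tau=e^{cn}$ and $a_k=a_{k,n}$. The set of energies *resonant at $k$* is
$$R_k=\{E\in K:a_k(E)\le\tau\}.$$

**Lemma 6.** *If $|j-k|\ge2n$, then $\mathbb P(R_j\cap R_k\ne\emptyset)\le C'ne^{-cn}$, with $C'$ independent of $j,k,n$.*

*Proof.* Call $k$ *good* if $a_k(E_-)\ge2\tau$. By (6), this fails with probability at most $Ce^{-cn}$.

The entire function $h(z)=\det(A_{k,n}(z)-\tau)$ vanishes on the set
$$Z_k=\{E\in I:a_k(E)=\tau\}.$$
By (1), $|h(z)|\le e^{C_1n}$ on the disc $|z-E_-|\le3(|I|+1)$, with a deterministic constant $C_1$. If $k$ is good, then $h(E_-)\ge\tau^{2N}\ge1$, and Jensen's formula gives $\#Z_k\le C_1n$.

For $z\in I$ let $z'=\min(K\cap[z,\infty))$, and put $Z_k'=\{z':z\in Z_k\}$. When $K$ is an interval, $Z_k'=Z_k$.

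Suppose that $j$ and $k$ are good and that $E\in R_j\cap R_k$. The continuous function $\max(a_j,a_k)$ exceeds $\tau$ at $E_-$ and is at most $\tau$ at $E$. Let $[z,E]$ be the largest interval ending at $E$ on which it is at most $\tau$. Then $z\in Z_j\cup Z_k$. Moreover $z'\in[z,E]$, so $z'\in R_j\cap R_k$. Hence $Z_j'$ meets $R_k$, or $Z_k'$ meets $R_j$.

Condition on the potential in $[j-n,j+n]$, which is independent of $a_k$. If $j$ is good, $Z_j'$ is now a fixed set of at most $C_1n$ points of $K$. By (6), it meets $R_k$ with probability at most $C_1n\,Ce^{-cn}$. The same holds with $j$ and $k$ exchanged. Altogether,
$$\mathbb P(R_j\cap R_k\ne\emptyset)\le(2+2C_1n)\,Ce^{-cn}.\qquad\square$$

The next lemma is deterministic. Put $b=M+\max_{E\in I}|E|$.

**Lemma 7.** *For every Borel set $U\subset K\setminus R_k$,*
$$\|\chi_k1_U(D)\|^2\le16Nb\,e^{2b}/\tau.$$

*Proof.* Every $\phi\in\operatorname{Ran}1_I(D)$ lies in $H^1$ and satisfies
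$$|\phi(x)|^2\le\|\phi\|\,\|\phi'\|=\|\phi\|\,\|(D-V)\phi\|\le b\|\phi\|^2.$$
So the evaluation map $\mathrm{ev}_x:L^2\to\mathbb C^{2N}$, $\phi\mapsto(1_I(D)\phi)(x)$, has norm at most $\sqrt b$. Let $\|\cdot\|_2$ be the Hilbert–Schmidt norm. Then
$$\nu_x(W)=\|\mathrm{ev}_x1_W(D)\|_2^2$$
is additive in the Borel set $W$, and is at most $2Nb$.

Split $U$ into at most $q$ nonempty Borel sets $U_i$ of diameter at most $|I|/q$, and pick $E_i\in U_i$. For $\phi\in\operatorname{Ran}1_{U_i}(D)$, the function $r=(D-E_i)\phi$ has $\|r\|\le|I|\,\|\phi\|/q$. Variation of constants gives
$$\phi(x)=T_k^x(E_i)\phi(k)-\int_k^xT_y^x(E_i)Jr(y)\,dy.$$
Hence, for $|x-k|\le n$,
$$\mathrm{ev}_x1_{U_i}(D)=T_k^x(E_i)\,\mathrm{ev}_k1_{U_i}(D)+O(1/q).\tag{7}$$
The implied constant depends on $n$, but not on $i$, $q$ or $x$. The error has rank at most $2N$, so (7) also holds in Hilbert–Schmidt norm.

Since $a_k(E_i)>\tau$, inequality (5) and (7) at $x=k\pm n$ give
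$$\tau\,\nu_k(U_i)\le\sum_\pm\big\|T_k^{k\pm n}(E_i)\,\mathrm{ev}_k1_{U_i}(D)\big\|_2^2\le2\sum_\pm\nu_{k\pm n}(U_i)+O(q^{-2}).$$
For $x\in[k,k+1]$, (7) and (1) give
$$\nu_x(U_i)\le2e^{2b}\nu_k(U_i)+O(q^{-2}).$$
Sum both inequalities over $i$ and let $q\to\infty$ with $n$ fixed. We obtain $\nu_k(U)\le8Nb/\tau$, and then $\nu_x(U)\le16Nbe^{2b}/\tau$ for $x\in[k,k+1]$. Finally, for every $\phi\in L^2$,
$$\|\chi_k1_U(D)\phi\|^2=\int_k^{k+1}|\mathrm{ev}_x1_U(D)\phi|^2\,dx\le\|\phi\|^2\sup_{x\in[k,k+1]}\nu_x(U).\qquad\square$$

*Proof of the Proposition.* **Property 1.** Since $Q_K\le1$, we may assume $|j-k|\ge2$. Take $n=\lfloor|j-k|/2\rfloor$. If $R_j\cap R_k=\emptyset$, split $K$ into $K\setminus R_j$ and $R_j$. The second set is contained in $K\setminus R_k$. Lemma 7, applied at $j$ and at $k$, gives
$$Q_K(j,k)\le\|\chi_j1_{K\setminus R_j}(D)\|+\|1_{R_j}(D)\chi_k\|\le C''e^{-cn/2}.$$
By Lemma 6,
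$$\mathbb E\,Q_K(j,k)\le C''e^{-cn/2}+C'ne^{-cn}.$$
This proves property 1. In particular, there is $\kappa>0$ such that for every $k$ the random variable
$$Y_k=\sum_je^{2\kappa(|j|+1)}Q_K(j,k)$$
has finite expectation.

**Property 2.** Let $\psi$ be a unit vector supported in $[-m,m]$, and put $\psi_t=e^{-itD}1_{I_0}(D)\psi$. Then
$$\|\chi_j\psi_t\|^2\le\|\chi_j\psi_t\|\le\sum_{|k|\le m}Q_K(j,k).$$
So $\sup_t\|e^{\kappa|x|}\psi_t\|^2\le\sum_{|k|\le m}Y_k$, which has finite expectation.

**Property 3.** Almost surely all the $Y_k$ are finite. On this event, for every compactly supported $\psi$, the orbit $\{e^{-itD}1_K(D)\psi\}_{t\in\mathbb R}$ has uniformly small tails. It is also bounded in $H^1$, hence precompact in $L^2$. By the RAGE theorem, $1_K(D)\psi$ lies in the pure point subspace. Such vectors are dense in $\operatorname{Ran}1_K(D)$.

Let $\Pi$ be the eigenprojection of an eigenvalue in $K$. Its range is finite-dimensional, and a solution that vanishes on a cell is zero. So $\Pi\chi_0\Pi$ is invertible on $\operatorname{Ran}\Pi$, and every eigenfunction has the form $\varphi=\Pi\chi_0\phi$. Therefore
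$$\|\chi_j\varphi\|\le Q_K(j,0)\|\phi\|\le Y_0\,e^{-2\kappa|j|}\|\phi\|.$$
Pointwise decay follows from (1). $\square$

This completes the proof of Theorem A.

## 5. Proof of Theorem B

Fix $E$ with $\gamma_N(E)>0$. The top exponent of a product of i.i.d. block triangular matrices with compactly supported law in $GL_d$ is the largest of the top exponents of its diagonal blocks [FK, Lemma 3.6]. Apply this to a composition series of $\Lambda^N\mathbb C^{2N}$ under $G(E)$. It gives an irreducible subquotient $L'$ with top exponent $\Gamma_N(E)$.

The map induced by $g$ on $L'$ has norm at most $\|\Lambda^Ng\|$, and (F) applies to $L'$. So the proof of Lemma 3 works at this one energy, with $L'$ in place of $L$. The proof of Corollary 5 then gives (6) at $E$, with constants depending on $E$.

Hence $\{\gamma_N>0\}$ is covered by the deterministic sets
$$K_m=\big\{E\in[-m,m]:\ \mathbb P\big(a_{0,n}(E)<2e^{n/m}\big)\le me^{-n/m}\text{ for all }n\ge1\big\},\qquad m=1,2,\dots$$
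By continuity of $a_{0,n}$ and Fatou's lemma, these probabilities are lower semicontinuous in $E$. So each $K_m$ is compact. The Proposition gives property 3 on each of these countably many sets, which proves the theorem. $\square$

## Appendix. Groups and semigroups

We recall from [GM] why the hypotheses of (F) and (GR) pass from $G$ to the semigroup $\mathcal T$ generated by the support. The argument works over both fields.

The real Zariski closure of a semigroup in $GL_d(\mathbb F)$ is a group. So every real polynomial identity that holds on $\mathcal T$ holds on $G$. In particular, $\mathcal T$ and $G$ preserve the same subspaces and the same finite unions of subspaces.

Now let $G$ be irreducible and contracting, with a rank-one limit $\rho$. Let $\mathcal C$ be the closure of $\mathbb F\mathcal T$ in the space of matrices. Choose $\pi\in\mathcal C$ of least nonzero rank, with range $W$. We must show that $\dim W=1$.

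The closure $\mathcal S$ of $\{\pi h|_W:h\in\mathcal C\}$ is a semigroup and a cone. Each $A\in\mathcal S$ satisfies $A\pi\in\mathcal C$, so $A$ is zero or invertible. Thus $|\det A|$ is bounded below on the unit sphere of $\mathcal S$. It follows that $\{A\in\mathcal S:|\det A|=1\}$ is a compact semigroup of invertible maps, nonempty by irreducibility. It is therefore a compact group, and preserves an inner product on $W$.

So $\pi g|_W$ is a scalar multiple of an isometry for every $g\in\mathcal T$. This is a homogeneous real polynomial condition on $g$. It therefore holds on $G$, and also for $g=g_1\rho g_2$ with $g_1,g_2\in G$. By irreducibility we can choose $g_1,g_2$ so that $\pi g_1\rho g_2|_W\ne0$. This map is invertible and has rank one, so $\dim W=1$.
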